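# Regulators and vanishing for additive higher Chow groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $k$ be a field of characteristic zero. Park constructed a regulator on additive higher Chow groups of $1$-cycles over $k$. We construct $m$ regulators on cycles of every dimension $p\ge1$ with modulus $m$, and prove that together they are surjective. We also treat the sum modulus condition of Bloch–Esnault, Rülling and Binda–Saito. For that condition, the additive higher Chow groups of every smooth affine $k$-scheme vanish outside the Milnor range. This completes their computation for fields of characteristic zero.

## 1. Introduction

### 1.1 Definitions

Fix a field $k$ of characteristic zero and an integer $m\ge2$. Differential forms are absolute unless indicated otherwise. Let $X=\operatorname{Spec}A$ be smooth and connected over $k$, and put $U=X\times\mathbb G_m$, with coordinate $x$ on $\mathbb G_m$. Let $\square=\mathbb P^1\setminus\{1\}$. The faces of $\square^n$ are given by equations $t_i\in\{0,\infty\}$. A cycle is *admissible* if its support meets all faces properly.

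For an integral closed $W\subset U\times\square^n$, consider the valuations $v$ of $k(W)$ with $v\ge0$ on $A$ and $v(x)>0$. The two modulus conditions require, for all such $v$,

$$\text{(sup)}\quad \max_i v(1-t_i)\ge m\,v(x),\qquad\qquad \text{(sum)}\quad \sum_i\max\big(0,v(1-t_i)\big)\ge m\,v(x).$$

The *strong sup* condition requires that one index $i$ works in (sup) for all $v$. Each condition implies that $W$ is closed in $X\times\mathbb A^1\times\square^n$. Admissible cycles satisfying a given condition form a complex, always taken modulo degenerate cycles.

- For (sup) and $X=\operatorname{Spec}k$, the homology at $p$-dimensional cycles in $U\times\square^n$ is Park's group $ACH_p(k,n;m)$.
- For (sum), the homology at codimension $q$ cycles in $U\times\square^n$ is the Binda–Saito group $CH^q(X\times\mathbb A^1|m,n)$, also written $\mathrm{TCH}^q(X,n+1;m-1)$.

The *Milnor range* is $q=n+1$. Over a field this is the case of $0$-cycles.

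Park states (sup) for the divisors of one normal model [P, Def. 2.2]. He then asserts it, and uses it, for all normal birational models [P, Def. 2.4(3)]. We use the second formulation. The two agree for curves, but §2.5 shows that his theorem needs the second.

### 1.2 Previous results

Bloch–Esnault [BE] and Rülling [Rü] proved that $CH^{n+1}(\mathbb A^1_k|m,n)\cong\mathbb W_{m-1}\Omega^n_k$, which is isomorphic to $(\Omega_k^n)^{m-1}$. Krishna–Park [KP3] extended this to regular semi-local algebras.

Outside the Milnor range, Park [P] constructed a regulator $ACH_1(k,n;m)\to\Omega_k^{n-2}$. Krishna–Levine [KL] proved it surjective for algebraically closed $k$. Krishna–Park [KP1] carried these results over to the strong sup condition and left the sum condition open. Ünver [Ün] generalized the case $p=1$, $n=2$ to $k$-valued regulators of each weight $m<w<2m$. For the sum condition there are also results in codimension one [BS] and for $0$-cycles [KP4].

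Park asked for regulators $ACH_p\to\Omega_k^{n-2p}$ for all $p$, and for a version with values in de Rham–Witt forms. His motivation was the formula [He]

$$K_{n+1}\big(k[x]/(x^m),(x)\big)\cong\bigoplus_{p\ge0}(\Omega_k^{n-2p})^{m-1}.\tag{1}$$

I know of no earlier construction of these regulators for $p\ge2$, and no computation of the sum-modulus groups in all degrees.

### 1.3 New results

**Theorem A.** *Let $p\ge1$ and $n\ge2p$. For each integer $w$ with $pm\le w<(p+1)m$, formula (2) below defines a homomorphism $\rho_w:ACH_p(k,n;m)\to\Omega_k^{n-2p}$. The combined map*

$$(\rho_w)_w:\ ACH_p(k,n;m)\longrightarrow(\Omega_k^{n-2p})^{m}$$

*is surjective.*

Park's regulator is the case $p=1$, $w=m+1$, up to the convention for ordering the logarithmic differentials. The weights $w>pm$ give a surjection onto $\mathbb W_{m-1}\Omega_k^{n-2p}$, which is isomorphic to the $p$-th summand of (1). The weight $w=pm$ gives an additional invariant.

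**Theorem B.** *For every smooth affine $k$-scheme $X$,*

$$CH^q(X\times\mathbb A^1|m,n)=0\qquad\text{whenever }q\ne n+1.$$

*In particular, $CH^q(\mathbb A^1_k|m,n)$ is $\mathbb W_{m-1}\Omega_k^n$ for $q=n+1$ and is zero otherwise.*

Both theorems hold with integer coefficients.

**Corollary C.**

1. *Park's regulator is not injective when $\Omega_k^{n-2}\ne0$. This answers [P, Question 3.11] negatively.*
2. *The inclusion of the strong sup complex into the sum complex is not a quasi-isomorphism for $X=\operatorname{Spec}k$. This disproves the conjecture at the end of [KP1, §2].*
3. *For fixed $m$, the sum-modulus groups do not in general form an Atiyah–Hirzebruch spectral sequence converging to $K_*(k[x],(x^m))$.*
4. *For $p\ge1$, the map $ACH_p(k,n;(n+1)m)\to ACH_p(k,n;m)$ is zero.*

In §2.5 we also disprove Park's conjecture that $ACH_p(k,n;2)=0$ for $n<2p$. We do not determine the kernel of the map in Theorem A.

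Section 2 proves Theorem A. The proof of Theorem B is independent of it. It combines a moving lemma that preserves the modulus (§4) with a K-theory computation (§5).

## 2. The regulators

### 2.1 Residues

A *flag* on a $d$-dimensional variety $Y$ is a chain of specializations $\xi=(P_1,\dots,P_d)$ with $P_j$ of codimension $j$. The Parshin–Lomadze residue gives a map

$$\operatorname{Res}_\xi:\Omega^r_{k(Y)}\to\Omega^d_{k(Y)/k}\otimes_k\Omega_k^{r-d}\to\Omega_k^{r-d}.$$

Along a coordinate flag at a smooth rational point it is the usual Laurent coefficient. We use the following facts from [Lom] and [Ye], recalled in [P, §1].

**(R1)** A given form has nonzero residue along only finitely many flags. If all entries but $P_j$ are fixed, the sum of its residues over $P_j$ is zero, provided $j<d$ or the curve $\overline{P_{d-1}}$ is proper.

**(R2)** If $\phi:Y'\to Y$ is proper, surjective and generically finite, then $\sum_{\xi'\mapsto\xi}\operatorname{Res}_{\xi'}\phi^*\omega=\deg\phi\cdot\operatorname{Res}_\xi\omega$.

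**(R3)** Suppose $\mathcal O_{Y,P_1}$ is a discrete valuation ring with uniformizer $\pi$. Call $\omega$ *logarithmic* at $P_1$ if $\omega=d\log\pi\wedge\alpha+\beta$ with $\alpha,\beta$ regular at $P_1$. Then $\operatorname{Res}_\xi\omega=\operatorname{Res}_{(P_2,\dots,P_d)}(\alpha|_{\overline{P_1}})$.

Logarithmic forms form an algebra containing every $d\log f$. A logarithmic form multiplied by $\pi$ has residue zero.

### 2.2 The formula

Let $W\subset\mathbb G_m\times\square^n$ be integral and admissible of dimension $p\ge1$. Put $z_i=(1-t_i)/x^m$. Let $W^*$ be the closure of $W$ in $\mathbb A^1\times(\mathbb P^1)^n\times(\mathbb P^1)^n$ under $(x,t,z)$. Call a point *vertical* if $x$ vanishes there.

Condition (sup) says exactly that

$$I(P)=\{i: z_i(P)\ne\infty\}$$

is nonempty for every vertical $P\in W^*$. Assume this, and put $i(P)=\min I(P)$. The set $I(P)$ can only shrink under specialization.

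In the exterior algebra on symbols $\theta_1,\dots,\theta_n$, let $\iota_i$ be contraction with the dual of $\theta_i$. Define

$$\eta_{i_1\dots i_p}=(1-t_{i_1})\cdots(1-t_{i_p})\cdot\iota_{i_p}\cdots\iota_{i_1}(\theta_1\wedge\dots\wedge\theta_n)\Big|_{\theta_j=d\log t_j}.$$

This is an $(n-p)$-form, alternating in its indices. Set

$$\rho_w(W)=\sum_{\xi=(P_1,\dots,P_p)\ \text{vertical}}\operatorname{Res}_\xi\big(x^{-w}\,\eta_{i(P_1)\dots i(P_p)}\big).\tag{2}$$

Only finitely many forms occur, so the sum is finite by (R1).

The same sum makes sense on any $p$-dimensional variety $Y$ over $\mathbb A^1$ with $x\not\equiv0$, given nonzero rational functions $t_j$ and an index function $i$ on the vertical points.

**Lemma 2.1.** *Pulling these data back along a proper, surjective, generically finite $\phi:Y'\to Y$ multiplies the sum by $\deg\phi$.*

*Proof.* If two points of a vertical flag of $Y'$ have the same image, an index is repeated and the term vanishes. Every other vertical flag maps to a flag of $Y$. Apply (R2). ∎

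**Lemma 2.2.** *The map $\rho_w$ vanishes on degenerate cycles.*

*Proof.* Let $W=W_0\times\square$, with free coordinate $t_j$. Consider a term of (2) with distinct indices.

If $j$ is among them, then $\eta$ is a function times a form pulled back from $W_0$. Since $\dim W_0=p-1$, its image in $\Omega^p_{k(W)/k}\otimes\Omega_k^{n-2p}$ is zero.

If $j$ is not among them, each index $i(P_a)$ is determined by the image of $P_a$ in $W_0^*$. These images would form a strict chain of $p$ non-generic points in a variety of dimension $p-1$, which is impossible. ∎

### 2.3 Vanishing on boundaries

**Proposition 2.3.** *Let $w<(p+1)m$. If $W'\subset\mathbb G_m\times\square^{n+1}$ is integral and admissible of dimension $p+1$ and satisfies (sup), then $\rho_w(\partial W')=0$.*

*Proof.* Let $Y$ be the normalization of $W'^*$. Form the $\eta$'s with $p$ indices from $t_1,\dots,t_{n+1}$. Write the flags of $Y$ as $\xi=(P_0,\dots,P_p)$, with $P_0$ of codimension one. For vertical $\xi$, put $i_a=i(P_a)$ and

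$$r_a(\xi)=\operatorname{Res}_\xi\big(x^{-w}\eta_{i_0\dots\widehat{i_a}\dots i_p}\big).$$

*Step 1: $\sum_a(-1)^ar_a(\xi)=0$.* If two indices coincide, this follows from alternation. Suppose they are distinct. All of them lie in $I(P_0)$. For $j\in I(P_0)$, the function $z_j$ is regular at $P_0$, the function $t_j$ is a unit there, and

$$1-t_j=x^mz_j,\qquad d\log t_j=-x^mt_j^{-1}(dz_j+mz_j\,d\log x).$$

The form $\eta_{i_0\dots\widehat{i_a}\dots i_p}$ contains $p$ factors of the first kind and the factor $d\log t_{i_a}$. So it is $x^{(p+1)m}$ times a logarithmic form. Since $w<(p+1)m$, every $r_a(\xi)$ is zero.

*Step 2: reciprocity.* Sum Step 1 over all vertical flags. For $a\ge1$, the form in $r_a$ does not depend on $P_a$. Specializations of vertical points are vertical, and the vertical locus is proper. Hence $\sum_\xi r_a(\xi)=0$ by (R1). It follows that $\sum_\xi r_0(\xi)=0$. Applying (R1) to the entry $P_0$ now gives

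$$\sum_{E}\ \sum_{(P_1,\dots,P_p)}\operatorname{Res}_{(E,P_1,\dots,P_p)}\big(x^{-w}\eta_{i(P_1)\dots i(P_p)}\big)=0.\tag{3}$$

Here $E$ runs over the non-vertical prime divisors of $Y$, and $(P_1,\dots,P_p)$ over the vertical flags of $E$.

*Step 3: the terms of (3).* Each $t_{i(P_a)}$ takes the value $1$ at a point of $E$, so it is a unit at the generic point of $E$. Thus the form is logarithmic along $E$.

If some $t_l$ is identically $1$ on $E$, the term vanishes. Indeed, the form contains either $1-t_l$ or $d\log t_l$, and each is a uniformizer times a logarithmic form.

Otherwise the generic point of $E$ lies over $W'$. The term then vanishes unless some $t_j$ has a zero or pole along $E$. By admissibility this $j$ is unique, and $E$ lies over a component $W$ of a $j$-th face of $W'$. We have $j\notin I(P)$ at all vertical points of $E$. So $E$ is finite over $W^*$, and its index function is pulled back from $W^*$, after the order-preserving renumbering of coordinates.

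Moving $\theta_j$ to the front and past the $p$ contractions gives the sign $(-1)^{j-1+p}$. By (R3) and Lemma 2.1, the contribution of $E$ to (3) is

$$(-1)^{j-1+p}\operatorname{ord}_E(t_j)\,[k(E):k(W)]\,\rho_w(W).$$

For fixed $j$ we have $\sum_E\operatorname{ord}_E(t_j)[k(E):k(W)]\,W=\partial_j^0W'-\partial_j^\infty W'$. So the left side of (3) is $\pm\rho_w(\partial W')$. ∎

### 2.4 Surjectivity

Fix $w$ with $pm\le w<(p+1)m$. Let $a\in k^\times$ and $b_1,\dots,b_{n-2p}\in k\setminus\{0,1\}$. Define

$$W=\big\{(x;\,1-s_1,\dots,1-s_p,\ s_1,\dots,s_p,\ b_1,\dots,b_{n-2p}) : ax^w=s_1\cdots s_p\big\}.\tag{4}$$

This is built from the Steinberg curve $(1-s,s)$; compare [To].

On $\square^n$ we have $s_i\ne0,1$, and the equation $ax^w\prod s_i^{-1}=1$ excludes $s_i=\infty$. So $W$ is closed, integral of dimension $p$, and disjoint from all proper faces. If $v(x)>0$, then

$$\max_i v(s_i)\ge \tfrac wp\,v(x)\ge m\,v(x).$$

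Thus $W$ satisfies (sup) and defines a class in $ACH_p(k,n;m)$. Moreover $i(P)\le p$ at every vertical point.

Put $u_i=x^m/s_i=1/z_i$ for $i<p$. The map $(x,u):W^*\to\mathbb A^1\times(\mathbb P^1)^{p-1}$ is proper and birational. The index function is the pullback of

$$P\mapsto\min\big(\{i<p:u_i(P)\neq0\}\cup\{p\}\big).$$

By Lemma 2.1 we may compute on $\mathbb A^1\times(\mathbb P^1)^{p-1}$. A flag with distinct indices must have $i(P_j)=j$, because $i$ does not decrease under specialization. There is exactly one such flag, given by $\overline{P_j}=\{x=u_1=\dots=u_{j-1}=0\}$.

Write $d\log b=d\log b_1\wedge\dots\wedge d\log b_{n-2p}$. The image of $\eta_{1\dots p}$ in $\Omega^p_{k(W)/k}\otimes\Omega_k^{n-2p}$ is

$$w\,x^w\,d\log x\wedge d\log u_1\wedge\dots\wedge d\log u_{p-1}\ \otimes\ a\,d\log b.$$

Therefore

$$\rho_w(W)=w\,a\,d\log b,\qquad \rho_{w'}(W)=0\quad(w'\ne w).\tag{5}$$

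The forms $a\,d\log b$ generate $\Omega_k^{n-2p}$ additively. Together with Lemma 2.2 and Proposition 2.3, this proves Theorem A. ∎

### 2.5 Two examples

**All birational models are needed.** Let $w=m+1$ and consider the surface

$$x^w=(1-t_1)(1-t_2),\qquad t_3=1-t_2.$$

Its closure in $\mathbb A^1\times(\mathbb P^1)^3$ has two divisors over $x=0$, namely $t_1=1$ and $t_2=1$. The inequality in (sup) holds along both. Its only nonempty face is the curve $(x;1-x^w,x^w)$, on which Park's regulator equals $w\neq0$. So his regulator would not vanish on boundaries if (sup) were tested only on the normalization.

**The group $ACH_1(k,1;m)$ is nonzero.** Put $u_i=x^m/(1-t_i)$. The faces become $u_i=0$ and $u_i=x^m$. Condition (sup) says that the closure in $\operatorname{Spec}k[x,u_1,\dots,u_n]$ misses the origin. So an admissible surface in $\mathbb G_m\times\square^2$ satisfying (sup) is the divisor of a polynomial $f$ with $f(0,0,0)=1$. Up to sign, its boundary is the divisor of

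$$\frac{f(x,0,u)\,f(x,u,x^m)}{f(x,x^m,u)\,f(x,u,0)}.$$

This function is a unit at the origin and restricts to $1$ on $x=0$. Degenerate curves are also divisors of such functions.

A rational function with value $1$ at the origin is determined by its divisor on $x\neq0$. The curve $1+u(x^m-u)=0$ satisfies (sup) and has empty faces, and its equation restricts to $1-u^2$ on $x=0$. Its class therefore has infinite order. This disproves [P, Conjecture 3.12].

## 3. The sum condition

From now on we use the coordinate $y=1/(1-t)$. Then $\square=\mathbb A^1=\Delta^1$, with faces $y=0$ and $y=1$. We take $\partial=\sum_j(-1)^{j-1}(\partial_j^1-\partial_j^0)$.

For a product of algebraic simplices $\Pi=\Delta^{n_1}\times\dots\times\Delta^{n_d}$, define

$$R(\Pi)=\bigoplus_{w\ge0}x^w\cdot\{f\in\mathcal O(X\times\Pi): f\text{ has degree}\le w/m\text{ on each factor }\Delta^{n_i}\}.$$

Let $R(\Pi)_+$ be the part with $w>0$. We have $R(\Pi)[1/x]=\mathcal O(U\times\Pi)$. Put

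$$V(\Pi)=\operatorname{Spec}\,(1+R(\Pi)_+)^{-1}\mathcal O(U\times\Pi),\qquad V_n=V(\square^n).$$

The $A$-algebra $R(\square^n)$ is generated by $x$ and the elements $x^m\prod_{i\in I}y_i$ for $I\subset\{1,\dots,n\}$. Restriction to a face is surjective on these rings, so the codimension one faces of $V_n$ are copies of $V_{n-1}$.

**Lemma 3.1.** *An admissible integral $W\subset U\times\square^n$ satisfies (sum) if and only if $W\cap V_n=\emptyset$.*

*Proof.* Write $R=R(\square^n)$. The following statements are equivalent:

- $W$ meets $V_n$;
- no element of $1+R_+$ vanishes identically on $W$;
- the closure of $W$ in $\operatorname{Spec}R$ meets the zero locus of $R_+$;
- some valuation of $k(W)$ is nonnegative on $A$, and positive on $x$ and on every $x^m\prod_{i\in I}y_i$.

The last statement is the failure of (sum). ∎

Fix $q$. Let $z(U)$ and $z(V)$ be the complexes of admissible codimension $q$ cycles on $U\times\square^\bullet$ and on $V_\bullet$. Let $z_m$ be the sum-modulus complex. Degenerate cycles form a natural direct summand, so Lemma 3.1 gives an exact sequence

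$$0\to z_m\to z(U)\to z(V).\tag{6}$$

Call a $U$-morphism $g:U\times\Pi'\to U\times\Pi$ *bounded* if $g^*R(\Pi)_+\subset R(\Pi')_+$. Such a map sends $V(\Pi')$ into $V(\Pi)$. The generators above give the following criterion.

**(Bd)** A map $U\times\square^a\to U\times\square^n$ is bounded if each of its coordinates either lies in $R(\square^a)$, or has degree at most one in each variable with coefficients in $k[x]$, and the coordinates of the second kind use disjoint sets of variables.

Let $\tau$ be pullback by $x\mapsto2x$. Let $\Lambda$ be the localization of $\mathbb Q[\tau^{\pm1}]$ that inverts $\tau-1$ and all $\tau-2^w$ with $w\ge m$.

**Lemma 3.2.** *The action of $\tau$ makes $H_n(z_m)$ a $\Lambda$-module.*

This follows from the known action of Witt vectors [KP2, Mi]. We include the argument.

*Proof.* The ring of zero-cycles on $\mathbb G_{m,\mathbb Q}$, under convolution, acts on $z_m$. A point $\lambda$ acts by pullback along $x\mapsto\lambda x$, followed by pushforward from its residue field. Write $[f]=\sum[\lambda_i]$ for $f=\prod(1-\lambda_iT)\in\mathbb Q[T]$. By Newton's identities, the ring map

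$$[f]\mapsto\Big(\sum_i\lambda_i^w\Big)_{0<w<m}\in\mathbb Q^{m-1}$$

is surjective, and its kernel consists of the elements $[f]-[g]$ with $f\equiv g\bmod T^m$. It sends $\tau$ to $(2,4,\dots,2^{m-1})$. So it suffices to show that such $[f]$ and $[g]$ are chain homotopic.

Write $(1-y_0)f+y_0g=\sum_{j=0}^Dh_j(y_0)T^j$. The curve $\Gamma=\{\sum h_j\lambda^{D-j}=0\}\subset\mathbb A^1_\lambda\times\square$ is finite and flat over $\square$. Pull a cycle back to $X\times\mathbb A^1\times\Gamma\times\square^n$ along $x\mapsto\lambda x$, a map which is flat over $U\times\square^n$. Then push it forward to $X\times\mathbb A^1\times\square^{n+1}$. The result is admissible, and its faces $y_0=0,1$ are given by $[f]$ and $[g]$.

It remains to check (sum). Suppose $v(\lambda)<0$. Then $v(h_j)\le jv(\lambda)$ for some $j\ge1$. This $h_j$ is nonconstant, so $j\ge m$ and $v(y_0)\le mv(\lambda)$. Hence $-mv(\lambda)\le\max(0,-v(y_0))$ in all cases. The original cycle gives $mv(\lambda x)\le\sum_{i\ge1}\max(0,-v(y_i))$. Adding the two inequalities gives (sum). ∎

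## 4. A moving lemma that preserves the modulus

The closure of an admissible cycle on $V_n$ need not be admissible on $U\times\square^n$. We repair this with a variant of Bloch's subdivision by blow-ups [Bl]. To preserve the modulus, we use monomial charts only $x$-adically close to the faces.

Call a cycle on an $r$-cube *normalized* if its restrictions to all codimension one faces vanish, except possibly its restriction $\delta$ to $y_r=0$. Permutations, reflections and the map $(y_1,y_2)\mapsto y_1y_2$ are bounded and preserve admissibility. So the three complexes in (6) come from extended cubical groups. By [Le3, Lemma 1.6], their homology is computed by normalized cycles.

**Proposition 4.1.** *Let $Z$ be an admissible cycle on $U\times\square^n$ that satisfies (sum) and has all faces zero. Suppose there are normalized admissible cycles $C$ on $U\times\square^{n+1}$ and $B$ on $V_{n+2}$ with*

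$$\delta C=Z,\qquad \delta B=C|_{V_{n+1}}.$$

*Then $Z$ is a boundary in $z_m$.*

*Proof.* Put $N=n+2$. Spread $B$ out to an admissible cycle on an open subset of $U\times\square^N$ containing $V_N$.

**Step 1: cells.** For $r\le N$, a *cell* of $\square^r$ is a pair $\sigma=(F,\omega)$. Here $F=\{y_i=\epsilon_i,\ i\in I\}$ is a face, possibly the whole cube, and $\omega=(\omega_1,\dots,\omega_a)$ is a word. Its letters are:

- the indices $i\notin I$, each occurring once, in increasing order;
- any number of nonzero vectors of $\mathbb N^I\subset\mathbb N^r$, in arbitrary positions.

The degree of $\sigma$ is $a$. If $\omega_j$ is a vector, put $d_j\sigma=(F,\omega\setminus\omega_j)$. If $\omega_j$ is an index $i$, put

$$d_j\sigma=(F\cap\{y_i=1\},\,\omega\setminus\omega_j)-(F\cap\{y_i=0\},\,\omega\setminus\omega_j).$$

With $\partial=\sum(-1)^{j-1}d_j$, the cells span a complex $\mathcal K_r$.

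There is one cell with $F=\square^r$, the *top cell*. The other cells span an acyclic subcomplex. To see this, filter by $\dim F$. The graded piece belonging to $F$ is contracted by prepending a fixed nonzero vector of $\mathbb N^I$. Consequently $\mathcal K_r$ contains a cycle of degree $r$ with top coefficient $1$, unique up to boundaries. We call such a cycle *fundamental*.

**Step 2: the map attached to a cell.** Given $e\ge1$ and constants $c_{i,0},c_{i,1}\in k^\times$, define $g_\sigma:U\times\square^a\to U\times\square^r$ by

$$y_i=\epsilon_i+c_{i,\epsilon_i}\,x^e\prod_{\omega_j\text{ a vector}}s_j^{(\omega_j)_i}\qquad(i\in I),$$

$$y_i=(1-s_j)\,c_{i,0}x^e+s_j\,(1+c_{i,1}x^e)\qquad(\omega_j=i).$$

The faces of $g_\sigma$ are the maps attached to the terms of $\partial\sigma$, together with the faces $s_j=0$ for the vector letters $\omega_j$.

We will also use products of such maps with identity maps and with the maps

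$$h_i(s,y)=y+s\,x^e\big((1-y)c_{i,0}+y\,c_{i,1}\big).$$

Only finitely many maps will occur, and the cells involved will not depend on $e$ or $c$. By (Bd), all these maps are bounded once $e$ is large. Fix such an $e$.

For general $c$, the pullbacks of $Z$, $C$ and $B$ along these maps are defined and admissible. To check this, let $O$ be the interior of a face of the source cube. On $U\times O$, each coordinate $y_i$ is one of the following:

- the constant $0$ or $1$;
- a source coordinate used by no other $y_{i'}$;
- an affine function of $(c_{i,0},c_{i,1})$ with nowhere vanishing linear part.

Letting $c$ vary therefore gives a smooth map from $\mathbb G_m^{2N}\times U\times O$ to the product of $U$ with a face of $\square^r$. The preimage of an admissible support has codimension at least $q$, and so does its fibre over a general $c$. Since $k$ is infinite, general rational points $c$ exist.

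**Step 3: the boundary formula.** Define $\ell:\mathcal K_r\to\mathcal K_{r-1}$, of degree $-1$, as follows. Put $\ell\sigma=0$ unless $F\subset\{y_r=0\}$ and exactly one letter $\omega_j$ is a multiple of the last basis vector. In that case, delete $\omega_j$, forget the $r$-th coordinate everywhere, and multiply by $(-1)^j$.

For $D\in\{Z,C,B\}$ we have, modulo degenerate cycles,

$$\partial g_\sigma^*D=g_{\partial\sigma}^*D+g_{\ell\sigma}^*\,\delta D.\tag{7}$$

Indeed, consider the face $s_j=0$ for a vector letter $\omega_j$. It maps into a codimension one face on which $D$ restricts to zero, unless $\omega_j$ is a multiple of the last basis vector and $\epsilon_r=0$. In that case we obtain a pullback of $\delta D$. This pullback is degenerate if a second such letter is present.

Next, $\partial\ell=-\ell\partial$. Both sides vanish on $\sigma$ unless $F\subset\{y_r=0\}$ and the word contains one or two multiples of the last basis vector. If it contains one, the identity is the usual sign rule for deleting two letters in either order. If it contains two, then $\ell\sigma=0$ and the two terms of $\ell\partial\sigma$ cancel.

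Finally, if $\kappa$ is fundamental, then so is $(-1)^r\ell\kappa$. This follows by taking the coefficient of the cell $(\{y_r=0\},(1,\dots,r-1))$ in the equation $\partial\kappa=0$.

**Step 4: if $\kappa\in\mathcal K_n$ is fundamental, then $g_\kappa^*Z$ is homologous to $Z$ in $z_m$.** Pullbacks of $Z$ by bounded maps satisfy (sum), by Lemma 3.1. By (7) and Step 1, it is enough to treat one fundamental cycle.

In the $i$-th coordinate, let $\gamma_i$ be the chain of linear paths

$$[0\to c_{i,0}x^e]+[c_{i,0}x^e\to1+c_{i,1}x^e]-[1\to1+c_{i,1}x^e].$$

The product $\gamma_1\times\dots\times\gamma_n$ is the chain of maps attached to a fundamental cycle. We have $\partial h_i=\gamma_i-\mathrm{id}$. Hence the boundary of

$$\sum_i(-1)^{i-1}\gamma_1\times\dots\times\gamma_{i-1}\times h_i\times\mathrm{id}$$

is $\gamma_1\times\dots\times\gamma_n-\mathrm{id}$, up to maps into proper faces. Those maps pull $Z$ back to zero, which proves the claim.

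**Step 5: for a suitable fundamental $\kappa\in\mathcal K_N$, the closure of $(g_\kappa^*B)|_{V_N}$ is admissible.** We use toric flattening, as in Tevelev [Te].

Fix a face $F$. Let $G=\mathbb G_m^I$, with coordinates $y_i-\epsilon_i$, and let $Y=U\times\square^{I^c}$. Let $B_F$ be the intersection of $Y\times G$ with the closure of the support of $B$. Take the closure $\overline{B_F}$ in $\overline Y\times(\mathbb P^1)^I$, where $\overline Y$ is a projective compactification.

The rule $g\mapsto g^{-1}\overline{B_F}$ is an equivariant map from $G$ to a projective Hilbert scheme. The normalized closure of its graph in $\mathbb A^I\times\mathrm{Hilb}$ is a toric variety $T_F$, whose fan $\Sigma_F$ subdivides $\mathbb R^I_{\ge0}$. The universal family gives a closed subset

$$\mathcal B\subset T_F\times Y\times G.$$

Every fibre of $\mathcal B$ over $T_F$ has codimension at least $q$ in $Y\times G$. The fibre over $g\in G$ is $g^{-1}B_F$.

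Choose a rational simplicial fan $\Sigma$ subdividing $\mathbb R^N_{\ge0}$ that refines every $\Sigma_F\times\mathbb R_{\ge0}^{I^c}$. Consider the cells whose word consists of ray generators of a single cone of $\Sigma$, followed by the index letters. They span a subcomplex of $\mathcal K_N$. For $I\neq\emptyset$, its graded piece at $F$ is a shift of the augmented ordered chain complex of a triangulated simplex, so it is acyclic. As in Step 1, this subcomplex contains a fundamental cycle $\kappa$.

Let $\sigma$ be a cell of $\kappa$, with vectors $v_1,\dots,v_b$. Write $s$ for their source variables and $s'$ for the remaining ones. The $v_j$ lie in one cone of $\Sigma_F$, so $\phi(s)=\prod s_j^{v_j}$ extends to a morphism $\square^b\to T_F$. Where $\prod s_j\ne0$, we have $g_\sigma=\phi(s)\cdot\psi_c(u,s')$, with

$$\psi_c(u,s')=\big(u,\ (y_i)_{i\notin I},\ (c_{i,\epsilon_i}x^e)_{i\in I}\big)\in Y\times G.$$

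The map $(c,u,s')\mapsto\psi_c(u,s')$ is smooth, and remains smooth when $s'$ is restricted to any face. Now use the bound on the fibres of $\mathcal B$. For general $c$, it shows that the closed set

$$\{(u,s,s'):(\phi(s),\psi_c(u,s'))\in\mathcal B\}\subset U\times\square^N$$

meets every face in codimension at least $q$.

By Step 2, $g_\sigma^*B$ is admissible, so it has no component in $\prod s_j=0$. Its closure therefore lies in this closed set and is admissible.

**Step 6: conclusion.** Let $\overline B\in z(U)$ be the closure from Step 5, and put $C'=g_{\ell\kappa}^*C\in z(U)$. By (7), $C'-\partial\overline B$ restricts to zero in $z(V)$. By (6) it lies in $z_m$. Its boundary is $g_{\ell\ell\kappa}^*Z$, which is homologous to $\pm Z$ in $z_m$ by Steps 3 and 4. ∎

## 5. The K-theory computation

Let $K$ denote rationalized connective K-theory. Let $|\cdot|$ denote the homotopy colimit of a simplicial or cubical diagram. For chain complexes this is the total complex modulo degenerate elements. A $\tau$-equivariant map is a *$\Lambda$-equivalence* if it induces isomorphisms on homotopy groups after localizing to $\Lambda$. The term *$\Lambda$-acyclic* is defined likewise.

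Put $M^q(Y)=R\Gamma(Y,\mathbb Q(q))[2q]$. We use the following standard results.

**(K1)** There is a natural multiplicative equivalence $K\simeq\bigoplus_qM^q$ on smooth schemes [Ri]. It extends by continuity to the limits of smooth affine schemes used here.

**(K2)** For smooth $Y$, the cycle class map identifies Bloch's cycle complex, tensored with $\mathbb Q$, with $M^q(Y)$ [Vo, Le2]. If $Y$ is also affine, the cycles in good position with respect to finitely many closed subsets of $Y$ form a quasi-isomorphic subcomplex [Le1, Part I, Ch. II, §3.5].

**(K3)** Suppose a map of simplicial $\mathbb Q$-algebras is surjective on $\pi_0$ with nilpotent kernel. Then its relative groups satisfy $K_j\cong HC_{j-1}$ naturally, with cyclic homology taken over $\mathbb Q$. Composition with Connes' operator $HC_{j-1}\to HH_j$ gives the Dennis trace [Go].

**Lemma 5.1.** *Let $E_\bullet\to E^0$ be a split surjection from a simplicial $\mathbb Q$-algebra to a constant one, with kernel $\mathfrak a_\bullet$. Suppose each $\mathfrak a_s$ lies in the Jacobson radical of $E_s$, and $\pi_0\mathfrak a$ is nilpotent. Then*

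$$\pi_j|K(E_\bullet)|\cong K_j(E^0)\oplus HC_{j-1}(E_\bullet,\mathfrak a_\bullet).$$

*Proof.* The hypotheses give $K_0(E_s)=K_0(E^0)$. A matrix over $E_s$ is invertible if and only if it is invertible over $E^0$, or equivalently over $\pi_0E$. So $GL(E_\bullet)$ is the monoid of homotopy invertible matrices that defines the K-theory of the simplicial ring. The space $|BGL(E_\bullet)^+|$ is a connected infinite loop space with the homology of $|BGL(E_\bullet)|$. Hence $|K(E_\bullet)|$ is the K-theory of the simplicial ring, and (K3) applies. ∎

Write $\mathcal E(\Pi)=K(V(\Pi))$.

**Lemma 5.2.** *The map $|\mathcal E(\square^\bullet)|\to|\mathcal E(\square^\bullet\times\Delta^\bullet)|$ is an equivalence.*

*Proof.* Identify $\Delta^s$ with $\mathbb A^s$. The contraction $\square\times\Delta^s\to\Delta^s$, $(y_0,y)\mapsto y_0y$, is bounded, and so is its product with any cube. For each $j$, it makes $K_j(V(\square^\bullet))\to K_j(V(\square^\bullet\times\Delta^s))$ a chain homotopy equivalence. So $|\mathcal E(\square^\bullet)|\to|\mathcal E(\square^\bullet\times\Delta^s)|$ is an equivalence for each $s$. Now realize in $s$. ∎

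**Lemma 5.3.** *For each $r$, the map $|\mathcal E(\Delta^\bullet)|\to|\mathcal E(\square^r\times\Delta^\bullet)|$ is a $\Lambda$-equivalence.*

*Proof.* The rings $R(\Pi)$ can be singular, so we pass to homogeneous coordinates. Let $d=r+1$ and $\Pi=Q\times\Delta^s$, where $Q$ is $(\Delta^1)^r$ or $(\Delta^0)^r$. Let $y_{ij}$ be affine coordinates on the $i$-th factor. Form the polynomial ring

$$S=A[\beta_0,\dots,\beta_d,a_{ij}],\qquad a_{ij}=\beta_i^my_{ij}.$$

As $s$ varies, this is a simplicial ring. With $\mathbf e_i$ the standard basis, grade it by $\mathbb Z^d$:

$$\deg\beta_i=\mathbf e_i\ \ (i\ge1),\qquad\deg a_{ij}=m\mathbf e_i,\qquad\deg\beta_0=-\sum\mathbf e_i.$$

The *weight* of a monomial is its exponent of $\beta_0$. Let $\tau$ act by $2^w$ in weight $w$. A monomial $\beta_0^w\prod\beta_i^{b_i}\prod a_{ij}^{\alpha_{ij}}$ has degree zero exactly when

$$b_i+m\sum_j\alpha_{ij}=w\qquad(1\le i\le d).\tag{8}$$

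So with $x=\beta_0\cdots\beta_d$, the degree zero part of $S$ is $R=R(\Pi)$.

For $J\subset\{0,\dots,d\}$, put $S_J=S/(\beta_i:i\in J)$ and $S_J'=(1+R_+)^{-1}S_J$. Let $K^{\rm gr}$ be the K-theory of finitely generated graded projective modules. Since $S'_\emptyset[1/x]=\mathcal O(V(\Pi))[\beta_1^{\pm1},\dots,\beta_d^{\pm1}]$, we have

$$K^{\rm gr}(S'_\emptyset[1/x])=\mathcal E(\Pi).$$

*Reduction to cyclic homology.* For a finite set $\Xi\subset\mathbb Z^d$, let $E$ be the matrix ring $\bigoplus_{\chi,\chi'\in\Xi}(S_J)_{\chi-\chi'}$. Define $E'$ in the same way from $S'_J$. Then $K^{\rm gr}(S'_J)=\operatorname{colim}_\Xi K(E')$. Setting all variables to zero gives split surjections from $E$ and $E'$ to $A^\Xi$.

The ring $E$ is finite over $R$, so $E/R_+E$ is finite over $A$. It is graded by polynomial degree, so its augmentation ideal is nilpotent. Since $R_+$ lies in the Jacobson radical of $(1+R_+)^{-1}R$, the augmentation ideal of $E'$ lies in the Jacobson radical of $E'$.

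In $\pi_0S_J$ we have $\beta_d^m=0$, because the two faces of $a_{d1}$ in simplicial degree one are $0$ and $\beta_d^m$. In simplicial degree zero, $R_+\subset(\beta_d)$. So the image of $R_+$ in $\pi_0S_J$ is nilpotent.

By the universal property of localization of commutative ring spectra, $|S_J'|$ is obtained from $|S_J|$ by inverting the images of $1+R_+$. These are already units. Thus $S_J\to S'_J$ and $E\to E'$ are weak equivalences, and the augmentation ideal of $\pi_0E'$ is nilpotent. Lemma 5.1 applies to $E'$. Localizing to $\Lambda$ removes $K_j(A^\Xi)$ and all weights outside $0<w<m$, so

$$\pi_j|K(E')|_\Lambda\cong\bigoplus_{0<w<m}HC_{j-1}(E)_w.\tag{9}$$

*Small weights.* Compute cyclic homology relative to the separable subalgebra $\mathbb Q^\Xi$ [Lod, 1.2.13]. The cyclic complex is then spanned by cyclically composable tensors of monomials, and these have total degree zero. By (8), such a tensor of weight $0<w<m$ contains no $a_{ij}$ and contains every $\beta_i$.

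So (9) vanishes for $J\ne\emptyset$. For $J=\emptyset$, the map from $Q=(\Delta^0)^r$ to $Q=(\Delta^1)^r$ is an isomorphism on (9). Both conclusions pass to the colimit over $\Xi$.

*Inverting $x$.* Let $J,J'\subset\{0,\dots,d\}$ be disjoint, and put $K(J,J')=K^{\rm gr}(S_J'[\beta_i^{-1}:i\in J'])$. All these rings are regular. For $i\notin J\cup J'$, Quillen's localization and dévissage theorems give fibre sequences

$$K(J\cup\{i\},J')\to K(J,J')\to K(J,J'\cup\{i\}).$$

They commute with $\tau$. They are natural in $\Pi$, since every $S$ is flat over $k[\beta_0,\dots,\beta_d]$.

By induction on the size of $J'$, the realization $|K(J,J')|$ is $\Lambda$-acyclic whenever $J\ne\emptyset$. Hence $|K^{\rm gr}(S'_\emptyset)|\to|\mathcal E(Q\times\Delta^\bullet)|$ is a $\Lambda$-equivalence. Comparing the two choices of $Q$ proves the lemma. ∎

**Lemma 5.4.** *Naturally in $A$, we have $\pi_j|\mathcal E(\Delta^\bullet)|_\Lambda\cong(\Omega_A^{j-1})^{m-1}$. If $A$ is a field, this group is spanned by the images of Milnor symbols in $K_j(V_0)$.*

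*Proof.* The ring $R=R(\Delta^s)=A[x,x^my_1,\dots,x^my_s]$ is a polynomial ring, with variables of weights $1,m,\dots,m$. Put $R'=(1+R_+)^{-1}R$. There is a fibre sequence

$$K(R'/x)\to K(R')\to\mathcal E(\Delta^s).$$

We have $\pi_0R=A[x]/(x^m)$. As in the previous proof, $R\to R'$ and $R/x\to R'/x$ are weak equivalences, and Lemma 5.1 applies to $R'$ and $R'/x$.

All weights of $R/x$ are multiples of $m$, so $|K(R'/x)|$ is $\Lambda$-acyclic. In weights below $m$, the cyclic complex of $R$ is that of $A[x]$. The de Rham complex of $A[x]$ is exact in positive weights. So the Hochschild–Kostant–Rosenberg description of cyclic homology [Lod, §3.4] gives

$$\pi_j|\mathcal E(\Delta^\bullet)|_\Lambda\cong\bigoplus_{0<w<m}\big(\Omega^{j-1}_{A[x]}/d\Omega^{j-2}_{A[x]}\big)_w\cong\bigoplus_{0<w<m}x^w\Omega_A^{j-1}.$$

On this group Connes' operator is $d$, which is injective.

Suppose $A$ is a field. Choose $f\in1+xA[x]$ with $f\equiv\exp(ax^w)\bmod x^m$. In weights below $m$, the Dennis trace of the symbol $\{f,b_1,\dots,b_{j-1}\}$ is a fixed nonzero rational multiple of

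$$d\big(ax^w\,d\log b_1\wedge\dots\wedge d\log b_{j-1}\big).$$

So these symbols span the group. ∎

**Proposition 5.5.** *For $j\ne q$, we have $H_j(z(V))\otimes_{\mathbb Z[\tau^{\pm1}]}\Lambda=0$.*

*Proof.* By (K1) and Lemmas 5.2–5.4,

$$\bigoplus_q\pi_j|M^q(V_\bullet)|_\Lambda\cong(\Omega_A^{j-1})^{m-1}.$$

If $A$ is a field, only the summand $q=j$ can be nonzero, because symbols of length $j$ lie in that summand. For general $A$, the right side injects into the corresponding group for the fraction field of $A$. By naturality,

$$\pi_j|M^q(V_\bullet)|_\Lambda=0\qquad(j\ne q).\tag{10}$$

Let $D_{r,s}$ be the group of codimension $q$ cycles on $V_r\times\square^s$, with rational coefficients, that meet all products of faces properly. For a closed set $W$ of codimension at least $q$ in a smooth scheme, $R\Gamma_W(\mathbb Q(q))[2q]$ is concentrated in degree zero, where it is the group of codimension $q$ cycles supported on $W$. Forgetting supports and using homotopy invariance therefore gives cycle class maps

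$$|D_{r,\bullet}|\to|M^q(V_r\times\square^\bullet)|\simeq M^q(V_r),$$

which form a map of cubical diagrams in $r$. They are equivalences by (K2), since $V_r$ is a filtered intersection of affine open subsets of $U\times\square^r$. Thus $\operatorname{Tot}D\simeq|M^q(V_\bullet)|$, compatibly with $\tau$.

The row $s=0$ of $D$ is $z(V)_{\mathbb Q}$. Restriction along $V_{r+s}\subset V_r\times\square^s$ defines a chain map $\operatorname{Tot}D\to z(V)_{\mathbb Q}$, which is left inverse to the inclusion of that row. So $H_j(z(V))_{\mathbb Q}$ is a $\tau$-equivariant direct summand of $\pi_j|M^q(V_\bullet)|$. Now apply (10). ∎

## 6. Proofs of Theorem B and Corollary C

*Proof of Theorem B.* We may assume $X$ is connected. Let $q\ne n+1$, and represent a class in $H_n(z_m)$ by a cycle $Z$ with all faces zero.

The cycle $Z$ is closed in $X\times\mathbb A^1\times\square^n$ and disjoint from $x=0$. By homotopy invariance, its class in $CH^q(X\times\mathbb A^1,n)$ is zero. So its class in $H_n(z(U))$ is zero, and $Z=\delta C$ for some normalized $C\in z(U)$.

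By Lemma 3.1, $C|_{V_{n+1}}$ has all faces zero. By Proposition 5.5, its class in $H_{n+1}(z(V))$ is killed by some $f\in\mathbb Z[\tau]$ that is invertible in $\Lambda$. Thus $(fC)|_{V_{n+1}}=\delta B$ for some normalized $B$.

Proposition 4.1, applied to $fZ$, $fC$ and $B$, shows that $fZ$ is a boundary in $z_m$. By Lemma 3.2, $f$ acts invertibly on $H_n(z_m)$. Hence the class of $Z$ is zero. The value for a field in the Milnor range is Rülling's theorem. ∎

*Proof of Corollary C.*

1. Take the cycle (4) with $p=1$, $w=m$ and $a\,d\log b\ne0$. By (5), its class is nonzero and Park's regulator vanishes on it.

2. The curve $(x;1-x^m,x^m)$ satisfies the strong sup condition. The map $\rho_m$ shows that its class in the strong sup complex is nonzero. By Theorem B, its class in the sum complex is zero.

3. For $k=\mathbb Q$, Theorem B gives $CH^q(\mathbb A^1|m,2)=0$ for all $q$, since $\Omega^2_{\mathbb Q}=0$. But (1) gives
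$$K_2(\mathbb Q[x],(x^m))\cong K_3(\mathbb Q[x]/(x^m),(x))\cong\mathbb Q^{m-1}.$$

4. A cycle satisfying (sup) for $(n+1)m$ satisfies (sum) for $(n+1)m$. If it has zero boundary and dimension $p\ge1$, Theorem B shows that it bounds a cycle in $\mathbb G_m\times\square^{n+1}$ satisfying (sum) for $(n+1)m$. That sum has $n+1$ terms, so the bounding cycle satisfies (sup) for $m$. ∎

## References

- [BE] S. Bloch, H. Esnault, *The additive dilogarithm*, Doc. Math., Extra Vol. (2003), 131–155.
- [Bl] S. Bloch, *The moving lemma for higher Chow groups*, J. Algebraic Geom. 3 (1994), 537–568.
- [BS] F. Binda, S. Saito, *Relative cycles with moduli and regulator maps*, arXiv:1412.0385.
- [Go] T. Goodwillie, *Relative algebraic K-theory and cyclic homology*, Ann. of Math. 124 (1986), 347–402.
- [He] L. Hesselholt, *K-theory of truncated polynomial algebras*, in Handbook of K-theory, Springer, 2005.
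- [KL] A. Krishna, M. Levine, *Additive Chow groups of schemes*, arXiv:math/0702138.
- [KP1] A. Krishna, J. Park, *Moving lemma for additive Chow groups and applications*, arXiv:0909.3155.
- [KP2] A. Krishna, J. Park, *On additive higher Chow groups of affine schemes*, arXiv:1504.08185.
- [KP3] A. Krishna, J. Park, *de Rham–Witt sheaves via algebraic cycles*, with an appendix by K. Rülling, arXiv:1504.08181.
- [KP4] A. Krishna, J. Park, *A module structure and a vanishing theorem for cycles with modulus*, arXiv:1412.7396.
- [Le1] M. Levine, *Mixed Motives*, Amer. Math. Soc., 1998.
- [Le2] M. Levine, *The homotopy coniveau tower*, J. Topol. 1 (2008), 217–267.
- [Le3] M. Levine, *Smooth motives*, arXiv:0807.2265.
- [Lod] J.-L. Loday, *Cyclic Homology*, Springer, 1992.
- [Lom] V. Lomadze, *On residues in algebraic geometry*, Math. USSR Izv. 19 (1982), 495–520.
- [Mi] H. Miyazaki, *Cube invariance of higher Chow groups with modulus*, arXiv:1604.06155.
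- [P] J. Park, *Regulators on additive higher Chow groups*, arXiv:math/0605702.
- [Ri] J. Riou, *Algebraic K-theory, $\mathbb A^1$-homotopy and Riemann–Roch theorems*, J. Topol. 3 (2010), 229–264.
- [Rü] K. Rülling, *Additive Chow groups with higher modulus and the generalized de Rham–Witt complex*, arXiv:math/0503214.
- [Te] J. Tevelev, *Compactifications of subvarieties of tori*, Amer. J. Math. 129 (2007), 1087–1104.
- [To] B. Totaro, *Milnor K-theory is the simplest part of algebraic K-theory*, K-Theory 6 (1992), 177–189.
- [Ün] S. Ünver, *Infinitesimal dilogarithm on curves over truncated polynomial rings*, arXiv:2002.00602.
- [Vo] V. Voevodsky, *Motivic cohomology groups are isomorphic to higher Chow groups in any characteristic*, Int. Math. Res. Not. (2002), 351–355.
- [Ye] A. Yekutieli, *An explicit construction of the Grothendieck residue complex*, Astérisque 208 (1992).
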